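\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Feasible Procurement Auctions via a Comparison of Two Bids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit procurement auctions in which a buyer with a submodular valuation faces sellers whose costs are private. Deng, Karbasi, Mirrokni, Paes Leme, Velegkas and Zuo proved that every greedy algorithm in a broad class yields a mechanism that is incentive compatible (IC), individually rational (IR), and has non-negative auctioneer surplus (NAS). We give a simpler proof of this theorem, for the same mechanism and under the same assumptions. All three properties follow from one fact about two bids of the same seller: if the higher bid wins, then so does the lower one, and the higher bid is at most the marginal value that the seller contributes under the lower one. This replaces both the induction on per-round thresholds and the separate surplus analysis of the original proof.

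We also give a short proof of the accompanying welfare guarantee for the distorted greedy algorithm, and remove its additive $1/k$ loss.
\end{abstract}

\section{Introduction}

In a procurement auction, an auctioneer collects bids from a set $\N$ of sellers, chooses a set $S$ of winners, and pays them for their services. The services are worth $f(S)$ to the auctioneer, and providing them costs each winner $i$ a privately known amount $c_i$. The welfare created is $f(S)-\sum_{i\in S}c_i$. For monotone submodular $f$ this objective is hard to optimize, and efficient algorithms come with bi-criteria guarantees, which weigh the value and the cost of an optimal solution separately~\cite{SVW17,Feldman21,HFWK19}.

Deng et al.~\cite{DKMPVZ} asked whether such algorithms can be run on reported costs. They require payments under which
\begin{itemize}
\item no seller gains by misreporting (IC);
\item no truthful seller makes a loss (IR);
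\item the auctioneer never pays more than the purchase is worth (NAS).
\end{itemize}
Their main theorem~\cite[Theorem~4.3]{DKMPVZ} supplies such payments for every algorithm that repeatedly buys from the seller with the best score, under three natural conditions on the scores. The allocation is left unchanged, so the mechanism inherits the welfare guarantee of the algorithm. The scores may be randomized, discontinuous, and unrelated from one round to the next.

The only proof we know at this level of generality is the original one, which is organized around the payment formula. It attaches a threshold to each round and a running maximum to each initial segment of rounds. A simultaneous induction on two statements then shows that each running maximum is the critical bid for being chosen within its segment, and Myerson's lemma gives IC. For NAS, the thresholds before a winner's own round and those from that round on are bounded by two different arguments.

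\subsection{Our Results}

Our main contribution, in Section~\ref{sec:framework}, is a proof of the full theorem that needs no analysis of these thresholds. Fix the other bids, and run the algorithm on two bids $y\le z$ of seller $i$. The two runs agree until the run with the lower bid chooses $i$. So if $z$ wins, then $y$ wins, and the sets $P(y)$ and $P(z)$ of sellers chosen before $i$ satisfy $P(y)\subseteq P(z)$. The algorithm never accepts a bid above the current marginal value, and hence
\[
  z\;\le\; f\big(i\mid P(z)\big)\;\le\; f\big(i\mid P(y)\big).
\]
Thus the winning bids form an interval starting at $0$, which gives IC and IR. Its right endpoint is at most the seller's marginal value in the actual run. These marginal values add up to $f(S)$, which gives NAS. The complete proof is in Appendix~\ref{apx:main} and uses no outside result. The same argument covers scores that depend on the history, or on the other bids in a non-bossy way.

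In Section~\ref{sec:algos} we treat the optimization result of~\cite{DKMPVZ}, a $(1-e^{-\beta},\beta+1/k)$ guarantee for distorted greedy under a cardinality constraint $k$. Here we rearrange the known potential argument. This shortens it and gives $(1-e^{-\beta},\beta)$. The two sections together are a self-contained derivation of an efficient IC, IR and NAS mechanism with this guarantee for all $\beta\in[0,1]$.

We do not revisit the online and descending auctions of~\cite{DKMPVZ}. Earlier work, including the origin of each ingredient that we use, is discussed in Appendix~\ref{apx:related}.

\section{Preliminaries}

There are $n$ sellers, and seller $i\in\N$ has cost $c_i\ge0$. We write $c(S)=\sum_{i\in S}c_i$ and $f(i\mid S)=f(S\cup\{i\})-f(S)$. The valuation $f:2^\N\to\R_{\ge0}$ has $f(\emptyset)=0$ and is monotone and submodular, that is, $f(i\mid S)\ge f(i\mid T)\ge0$ whenever $S\subseteq T$ and $i\notin T$.

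A mechanism maps bids $\bm b\in\R_{\ge0}^n$ to a set of winners $a(\bm b)$ and payments $p_i(\bm b)\ge 0$. The utility of seller $i$ is $u_i(\bm b)=p_i(\bm b)-c_i\cdot\mathbf 1[i\in a(\bm b)]$. As in~\cite{DKMPVZ}, a mechanism is \emph{feasible} if the following hold for all $i$, $c_i$ and $\bm b$:
\begin{itemize}
\item IC: $u_i(c_i,\bm b_{-i})\ge u_i(\bm b)$;
\item IR: $u_i(c_i,\bm b_{-i})\ge0$;
\item NAS: $\sum_{j\in\N}p_j(\bm b)\le f(a(\bm b))$.
\end{itemize}
Given $\bm b_{-i}$, the \emph{critical bid} of seller $i$ is the supremum of the bids with which she wins. Throughout, $\sup\emptyset=0$.

\section{Submodular Optimization Algorithms}\label{sec:algos}

The algorithms of~\cite{DKMPVZ} are specified by a scoring function $G$, whose values may be infinite. In each round they add the seller with the highest score, provided that this score is positive. We find it convenient to regard adding nobody as one more option, called \emph{passing}, which has score $0$ and wins all ties. A round is then a single maximization, as in Algorithm~\ref{alg:meta}.

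\begin{algorithm}[ht]
\caption{The meta-algorithm of \cite[Algorithm~1]{DKMPVZ}}\label{alg:meta}
\KwData{Bids $\bm b$ and a random seed $r$}
$S_0=\emptyset$\;
\For{$t=1,\dots,n$}{
  Give each $i\notin S_{t-1}$ the score $G(i,S_{t-1},\bm b,t,r)$, and give passing the score $0$\;
  Choose the option with the highest score, breaking ties in favor of passing and then by a fixed order of the sellers\;
  Let $S_t$ be $S_{t-1}$ together with the chosen seller, if there is one\;
}
\Return{$S_n$}\;
\end{algorithm}

\noindent\textbf{Greedy-margin.} The most basic example uses the score $f(i\mid S)-b_i$.

\medskip
\noindent\textbf{Distorted Greedy~\cite{HFWK19}.} Given a cardinality bound $1\le k\le n$, this algorithm stops after $k$ rounds and uses the score
\[
  w_t\, f(i\mid S)-b_i,\qquad\text{where } w_t=(1-1/k)^{k-t}\ \text{ and }\ 0^0=1 .
\]
These are the weights of~\cite{HFWK19} and of the analysis in~\cite{DKMPVZ}. The unconstrained problem is the case $k=n$.

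\subsection{A Short Analysis for Distorted Greedy}

The following statement implies \cite[Theorem~3.1]{DKMPVZ}, where the coefficient of the cost is $\beta+1/k$.

\begin{theorem}\label{thm:distorted}
Let $S_k$ be the output of distorted greedy on the costs $\bm c$. For every $O\subseteq\N$ with $|O|\le k$ and every $\beta\in[0,1]$,
\[
  f(S_k)-c(S_k)\;\ge\;(1-e^{-\beta})\,f(O)-\beta\, c(O).
\]
\end{theorem}

Appendix~\ref{apx:distorted} contains the proof. We track the cost spent so far plus $w_t$ times the value still missing relative to $O$. This quantity is always at most $w_tf(O)$, and it grows by at most $c(O)/k$ per round. We use the first bound at an intermediate time and the second from then on.

\section{The Mechanism Design Framework}\label{sec:framework}

We now state the hypotheses and the mechanism of Deng et al.

\begin{assumption}[{\cite[Assumption~4.2]{DKMPVZ}}]\label{ass:scores}
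For all $S$, $i\notin S$, $t$ and $r$, the score $G(i,S,\bm b,t,r)$
\begin{enumerate}
\item[(1)] does not increase when $b_i$ increases;
\item[(2)] is negative whenever $b_i>f(i\mid S)$;
\item[(3)] does not depend on $\bm b_{-i}$.
\end{enumerate}
\end{assumption}

The payment of seller $i$ is computed from a run in which she bids $\infty$. In that run her score is taken to be $-\infty$ and the other sellers are scored as usual, so she is never chosen.

\begin{algorithm}[ht]
\caption{The mechanism of \cite[Algorithm~2]{DKMPVZ}}\label{alg:mech}
\KwData{Bids $\bm b$}
Draw a seed $r$, and let the winners be the output of Algorithm~\ref{alg:meta} on $\bm b$ and $r$\;
\For{each winner $i$}{
  Let $T_0,\dots,T_n$ be the sets built by Algorithm~\ref{alg:meta} on $(\infty,\bm b_{-i})$ and $r$\;
  Let $Z_t$ be the set of $y\in\R_{\ge0}$ such that round $t$, started from $T_{t-1}$ with bids $(y,\bm b_{-i})$, chooses $i$\;
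  Pay $p_i=\max_{1\le t\le n}\,\sup Z_t$\;
}
Pay $0$ to all other sellers\;
\end{algorithm}

Membership in $Z_t$ asks that the score of $i$ be both the best and positive. This is the payment described in the text of~\cite{DKMPVZ} and analyzed in their proof.\footnote{The pseudocode in the arXiv version takes separate suprema over the two conditions. This is a misprint: for greedy-margin with $f(\{1\})=f(\{2\})=2$, $f(\{1,2\})=3$ and zero bids, it would pay each seller at least $2$.}

\begin{theorem}[{\cite[Theorem~4.3]{DKMPVZ}}]\label{thm:main}
Under Assumption~\ref{ass:scores}, Algorithm~\ref{alg:mech} is a feasible mechanism for every value of the seed $r$.
\end{theorem}

We prove the theorem in Appendix~\ref{apx:main}. Conditions (1) and (3) show that raising a bid changes nothing before the round in which its owner was chosen. Condition (2) and submodularity then bound all of her winning bids at once. The payment formula appears only once, when we check that it equals the critical bid. Monotonicity of $f$ is not used.

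Combining the two theorems gives the mechanism promised in the introduction.

\begin{corollary}\label{cor:mechanism}
Let $\OPT$ maximize $f(S)-c(S)$. There is a deterministic feasible mechanism that makes $O(n^3)$ queries to $f$ and, on truthful bids, has welfare at least $(1-e^{-\beta})f(\OPT)-\beta\,c(\OPT)$ for all $\beta\in[0,1]$.
\end{corollary}

\subsection{Beyond Independent Scores}

Deng et al.\ indicate two extensions of their theorem without writing out proofs. One weakens condition (3) to a form of non-bossiness (cf.~\cite{PSZ23}). The other concerns a noisy version of distorted greedy, whose scores depend on the whole history and on a function that need not be submodular. Our argument applies to both settings in the following form.

\begin{proposition}\label{prop:general}
Let $h:2^\N\to\R$ satisfy $h(\emptyset)=0$. Consider an algorithm that starts from $S_0=\emptyset$ and in each round $t$ adds a new seller or passes, as a function of the bids, the seed and the history $(S_0,\dots,S_{t-1})$. Suppose that, for every seed, history and seller $i$,
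\begin{enumerate}
\item[(a)] if the choice is not $i$, then raising $b_i$ does not change the choice;
\item[(b)] if the choice is $i$, then $b_i\le h(i\mid S_s)$ for all $0\le s<t$.
\end{enumerate}
Then paying each winner her critical bid, and the others nothing, is IC and IR. The total payment is at most $h(S_n)$.
\end{proposition}

The proof and the application to noisy evaluations are in Appendix~\ref{apx:ext}. It matters that passing counts as a choice in (a); see Remark~\ref{rem:pass}.

\section{Conclusion}

A seller who raises her bid can only delay the round in which a greedy algorithm chooses her, and by submodularity a delay can only reduce her marginal value. This accounts for both the truthfulness and the non-negative surplus of the mechanisms of Deng et al.

\appendix

\section{Related Work}\label{apx:related}

\paragraph{Procurement with Non-negative Surplus.}
Theorem~\ref{thm:main} and its mechanism are due to Deng et al.~\cite{DKMPVZ}. Two ingredients of our proof appear in theirs. They too obtain NAS by bounding each payment by a marginal value and summing, and the case $z=\infty$ of Lemma~\ref{lem:agree} is one half of their induction hypothesis. The saving comes from comparing two finite bids directly, which makes the other half, and the round-by-round payment estimates, unnecessary. An earlier special case is the MSensing auction of Yang et al.~\cite{YXFT12}. It runs greedy-margin on a coverage valuation, prices each winner by a run without her, and is shown to be truthful, individually rational and profitable.

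\paragraph{Greedy Algorithms and Critical Bids.}
That a monotone allocation with critical payments is truthful goes back to Myerson~\cite{Myerson81}; we include the short verification. Monotonicity of greedy rules, and their insensitivity to the bids they have not accepted, are familiar from combinatorial auctions~\cite{LOS02,MN08,LB10}.

\paragraph{Budget-feasible Mechanisms.}
Singer~\cite{Singer10} expresses greedy critical payments as a maximum over the positions of a run without the winner. Chen, Gravin and Lu~\cite{CGL11} bound such payments without the explicit formula, by showing that a high bid must lose, and we follow them in this respect. Cui et al.~\cite{CHSX26} and Eden et al.~\cite{EGKT26} have recently studied the welfare objective under a budget, using different mechanisms.

\paragraph{Regularized Submodular Maximization.}
The $(1-1/e,1)$ guarantee originates with Sviridenko, Vondr\'ak and Ward~\cite{SVW17}. Feldman~\cite{Feldman21} introduced the distorted objective and proved hardness along the curve $(1-e^{-\beta},\beta)$. The discrete algorithm, its potential function and its one-round inequality are due to Harshaw et al.~\cite{HFWK19}; our quantity $R_t$ below is $w_tf(O)$ minus their potential. Applying the one-round inequality only to the last rounds is the idea of~\cite{DKMPVZ}. We add the change of variable, which avoids summing a series, and the averaging step, which removes the $1/k$. Without a cardinality constraint, the loss-free curve also follows, for a different algorithm, from the bound of Jin et al.~\cite{Jin21}.

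\section{Omitted Details from Section~\ref{sec:algos}}\label{apx:distorted}

\begin{proof}[Proof of Theorem~\ref{thm:distorted}]
For $0\le t\le k$ let
\[
  R_t=w_t\big(f(O)-f(S_t)\big)+c(S_t).
\]
Since $w_k=1$, the claim is that $R_k\le e^{-\beta}f(O)+\beta\,c(O)$.

The weights are non-decreasing, so each seller in $S_t$ costs at most $w_t$ times her marginal value at the time she was chosen. Hence $c(S_t)\le w_tf(S_t)$, that is, $R_t\le w_tf(O)$.

Let $g_t\ge0$ be the score of the option chosen in round $t$. It is the highest score and $|O|\le k$, so by submodularity and monotonicity
\[
  k g_t\;\ge\sum_{i\in O\setminus S_{t-1}}\big(w_tf(i\mid S_{t-1})-c_i\big)\;\ge\; w_t\big(f(O)-f(S_{t-1})\big)-c(O).
\]
As $w_t-w_{t-1}=w_t/k$, this gives
\[
  R_t-R_{t-1}=\frac{w_t}{k}\big(f(O)-f(S_{t-1})\big)-g_t\;\le\;\frac{c(O)}{k}.
\]
Therefore, for $m=0,1,\dots,k$,
\[
  R_k\;\le\;R_{k-m}+\frac mk\,c(O)\;\le\;\Big(1-\frac1k\Big)^{m}f(O)+\frac mk\,c(O).
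\]
Write $\beta k=m+\lambda$ with $m\in\{0,\dots,k-1\}$ and $\lambda\in[0,1]$, and average the bounds for $m$ and $m+1$ with weights $1-\lambda$ and $\lambda$. The coefficient of $c(O)$ becomes $\beta$, and that of $f(O)$ becomes $(1-1/k)^m(1-\lambda/k)\le e^{-\beta}$.
\end{proof}

\section{Omitted Details from Section~\ref{sec:framework}}

\subsection{Proof of the Main Theorem}\label{apx:main}

Fix the seed, a seller $i$, and the other bids. For $y\in[0,\infty]$, \emph{run $y$} is the execution of Algorithm~\ref{alg:meta} in which $i$ bids $y$.

\begin{lemma}\label{lem:agree}
Let $y\le z$. Runs $y$ and $z$ make the same choices in all rounds before the one in which run $y$ chooses $i$, and in all rounds if it never does.
\end{lemma}

\begin{proof}
Consider the first round in which the choices differ, if there is one, and suppose that $i$ has not been chosen earlier. Both runs enter this round with the same set. By Assumption~\ref{ass:scores}(1) and (3), going from $y$ to $z$ can only lower the score of $i$, and it leaves all other scores unchanged. Lowering the score of an option that is not chosen does not alter the choice. So run $y$ chooses $i$ in this round.
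\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta$ be the critical bid of $i$. For a winning bid $y$, let $P(y)$ be the set of sellers chosen before $i$ in run $y$.

Suppose that $y\le z$ and $z$ wins. By Lemma~\ref{lem:agree}, $y$ also wins, and run $z$ reaches the set $P(y)$ before it chooses $i$. Thus $P(y)\subseteq P(z)$. A chosen seller has a positive score, so Assumption~\ref{ass:scores}(2) and submodularity give
\begin{equation}\label{eq:key}
  z\;\le\;f\big(i\mid P(z)\big)\;\le\;f\big(i\mid P(y)\big).
\end{equation}
It follows that every bid below $\theta$ wins and, taking the supremum over $z$, that $\theta\le f(i\mid P(y))$ for every winning bid $y$.

\emph{The payment.} By Lemma~\ref{lem:agree} with $z=\infty$, run $y$ goes through $T_0,T_1,\dots$ until it chooses $i$. So $y$ wins exactly when it lies in some $Z_t$, and Algorithm~\ref{alg:mech} pays $\theta$ to $i$ whenever she wins.

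\emph{IC and IR.} Whatever she bids, the utility of $i$ is $\theta-c_i$ if she wins and $0$ if she loses. The bid $c_i$ wins if $c_i<\theta$ and loses if $c_i>\theta$, so it earns $\max\{\theta-c_i,0\}$.

\emph{NAS.} Let $i_1,\dots,i_m$ be the winners under $\bm b$, in the order in which they are chosen. Apply the bound on $\theta$ to each of them, with $y$ her actual bid:
\[
  \sum_{j=1}^m p_{i_j}\;\le\;\sum_{j=1}^m f\big(i_j\mid\{i_1,\dots,i_{j-1}\}\big)\;=\;f\big(\{i_1,\dots,i_m\}\big).\qedhere
\]
\end{proof}

\subsection{Consequences and Extensions}\label{apx:ext}

\begin{proof}[Proof of Corollary~\ref{cor:mechanism}]
Use distorted greedy with $k=n$. Its scores satisfy Assumption~\ref{ass:scores}, since $w_t\le1$ and $f(i\mid S)\ge0$. Theorems~\ref{thm:main} and~\ref{thm:distorted} give feasibility and the welfare bound. If $\gamma_t$ is the score of the option chosen in round $t$ when $i$ bids $\infty$, then $\sup Z_t=\max\{0,\,w_tf(i\mid T_{t-1})-\gamma_t\}$. So the mechanism needs at most $n+1$ runs, with $O(n^2)$ queries for each.
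\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Two runs have the same history on entering the first round in which their choices differ, so (a) gives Lemma~\ref{lem:agree} for finite bids. If $y\le z$ and $z$ wins, then as before $y$ wins, and $P(y)$ occurs in the history of run $z$ before $i$ is chosen. Now (b) gives $z\le h(i\mid P(y))$, which takes the place of~\eqref{eq:key}. The payment is $\theta$ by definition, and the last two paragraphs of the proof of Theorem~\ref{thm:main} apply with $h$ for $f$.
\end{proof}

\begin{remark}[Noisy evaluations]
Suppose that only a function $F\ge 0$ with $(1-\eps)f\le F\le(1+\eps)f$ is available. The noisy algorithm of \cite[Appendix~B.3]{DKMPVZ} uses scores of the form $w_t\min_{s<t}F(i\mid S_s)-x\,b_i$, with $0\le w_t\le1$ and $x\ge1+\eps$. It satisfies (a). A positive score forces $x\,b_i\le F(i\mid S_s)$ for all $s<t$, so it satisfies (b) with $h=F/x$. Since $h\le f$, critical payments make it feasible with respect to the true valuation $f$.
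\end{remark}

\begin{remark}[Passing must count as a choice]\label{rem:pass}
The relaxation of condition (3) suggested in~\cite{DKMPVZ} asks only that the highest-scoring \emph{seller} stay the same when another seller raises her bid. Read literally, this is slightly too weak, because the sign of the highest score could still change.

Take two sellers and let $f(S)=3$ for $S\ne\emptyset$. Use greedy-margin scores, except in round $1$ with $S=\emptyset$. There seller $1$ scores $-2$, while seller $2$ scores $1$ if $b_1<1$ and $b_2<3$, and $-1$ otherwise. Conditions (1) and (2) and the literal relaxation all hold. Yet when $b_2=2$, seller $1$ loses with the bid $0$ and wins with the bid $1$. IC would require both $p_1(0,2)\ge p_1(1,2)$ and $p_1(1,2)-1\ge p_1(0,2)$, which is impossible.
\end{remark}

\end{document}
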